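\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem 1.3}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\Id}{\operatorname{Id}}

\title{The Hopf invariant and the dilation of null-homotopies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $G: S^{4n-1} \to S^{2n}$ has nonzero Hopf invariant. Kumanduri proved that a null-homotopy of $G$ in Euclidean space cannot have both bounded $2n$-dilation and arbitrarily small $(2n+1)$-dilation. We prove this with two applications of Stokes' theorem, with no co-isoperimetric inequality or other estimate for primitives. The proof also gives an integral inequality, which contains the theorem of Haj{\l}asz, Schikorra and Tyson on Lipschitz null-homotopies of low rank. Separately, we give a short construction showing that the bound on the $2n$-dilation cannot be dropped.
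\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $k$-dilation $\dil_k(F)$ of a map $F$ is the largest factor by which $F$ expands $k$-dimensional volume. It vanishes exactly when the derivative has rank less than $k$ everywhere. This paper concerns the way the Hopf invariant prevents a null-homotopy from having small dilation.

Maps of low rank are more flexible than Sard's theorem suggests. Kaufman \cite{Ka} mapped a cube onto a square by a $C^1$ map of rank at most one. Building on his example, Wenger and Young \cite{WY} showed that for $n<m<2n-1$ every Lipschitz map $S^m \to S^n$ has a Lipschitz extension $B^{m+1}\to\RR^{n+1}$ of rank at most $n$ almost everywhere. Haj{\l}asz, Schikorra and Tyson \cite{HST} proved that a nonzero Hopf invariant rules out such an extension, and deduced that the Lipschitz homotopy group $\pi^{\mathrm{Lip}}_{4n-1}(\HH^{2n})$ of the Heisenberg group is non-trivial. Their method is carried over to H\"older maps in \cite{HMS}.

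Our main purpose is to give a simpler proof of the quantitative obstruction found by Kumanduri \cite[Theorem 1.1]{Ku}. We state it with the dependence on the $2n$-dilation made explicit.

\begin{theorem}\label{thm:main}
For every smooth map $G: S^{4n-1} \to S^{2n}$ and every smooth embedding $i: S^{2n} \to \RR^k$ there is a constant $A=A(G,i)>0$ such that all smooth null-homotopies $F$ of $i \circ G$ satisfy
\[ |\Hopf(G)| \le A\,\bigl(1+\dil_{2n}(F)\bigr)\dil_{2n+1}(F). \]
In particular, if $\Hopf(G)\neq0$ and $\dil_{2n}(F)\le C$, then
\[ \dil_{2n+1}(F)\ge \frac{|\Hopf(G)|}{A(1+C)}>0. \]
\end{theorem}

The only earlier proof we know is the one in \cite{Ku}. It extends the volume form of the sphere to a form $\omega$ on $\RR^k$ and follows the usual proof that the Hopf invariant is a homotopy invariant. That proof needs a primitive of $F^*\omega$, and $F^*\omega$ is not closed. So one corrects $F^*\omega$ to a closed form, takes a primitive, and compares the result with a true primitive on the boundary. Five primitives are chosen along the way, and four of them are bounded using the $L^\infty$ co-isoperimetric inequality.

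We never look for a primitive of $F^*\omega$. Instead we multiply $F^*\omega$ at time $s$ by $F^*\omega$ at time $t$, and apply Stokes' theorem over the triangle $s\le t$. This gives an exact formula for $\Hopf(G)$ in which every term contains the factor $F^*d\omega$, and Theorem \ref{thm:main} follows by taking absolute values. The one primitive that appears is the one in the definition of $\Hopf(G)$. It is fixed before $F$ is given, so it needs no estimate.

The triangle is borrowed from Chen's iterated integrals \cite{Ch}. Our product is the integrand of the iterated integral $\int\omega\omega$, and \eqref{eq:triangle} below is an instance of Chen's formula for the exterior derivative of such an integral. Elliott \cite{El} brought iterated integrals into quantitative topology and used $\int\omega\omega$ to bound the Hopf invariant by the Lipschitz constant. In his argument $\omega$ is closed and time is a suspension coordinate on $S^{4n-1}$. In ours $\omega$ is not closed and time is the parameter of the null-homotopy. No result from this theory is assumed.

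Since the formula is exact, it gives integral bounds as well. Write $J_jF$ for the pointwise $j$-dilation of $F$.

\begin{theorem}\label{thm:integral}
With $G$ and $i$ as above, there is a constant $A'=A'(G,i)$ such that every Lipschitz null-homotopy $F:[0,1]\times S^{4n-1}\to\RR^k$ of $i\circ G$ satisfies
\[ |\Hopf(G)| \le A'\,\bigl(1+\|J_{2n}F\|_{L^a}\bigr)\,\|J_{2n+1}F\|_{L^b} \]
whenever $1\le a,b\le\infty$ and $\frac1a+\frac1b=1$.
\end{theorem}

The possibility of such an integral bound is raised, and left open, in the introduction of \cite{Ku}. If $DF$ has rank at most $2n$ almost everywhere, the right side vanishes. We thus recover the obstruction of \cite{HST} without the $L^p$ Hodge decomposition used there.

Kumanduri also showed that some hypothesis on $\dil_{2n}(F)$ is necessary. He deduced this from the next theorem, which he proved under the additional assumption $n>m/2$ by adapting Guth's h-principle \cite{Gu2}.

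\begin{theorem}\label{thm:construction}
If $m>n\ge1$, then every smooth map $G:S^m\to S^n$ has smooth extensions $F:B^{m+1}\to B^{n+1}$ with $\dil_{n+1}(F)$ arbitrarily small.
\end{theorem}

We show in Section \ref{sec:construction} that an older and much easier idea of Guth, the long thin box of \cite[Proposition 1]{Gu1}, is enough. That section is independent of the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:background}

\subsection{$k$-dilation}

Let $F$ be a map between Riemannian manifolds. At a point $x$ of differentiability, $J_jF(x)$ is the operator norm of $\Lambda^jDF_x$, which is the product of the $j$ largest singular values of $DF_x$. For smooth $F$ we have $\dil_j(F)=\sup_x J_jF(x)$. See \cite{Gu2} for background.

The norm $|\beta|$ of a form at a point is the largest value it takes on an orthonormal tuple of vectors. If $\beta$ and $\gamma$ have degrees $j$ and $l$, the definitions give the pointwise bounds
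\begin{equation}\label{eq:pointwise}
|F^*\beta|\le \|\beta\|_{L^\infty}\,J_jF, \qquad |\beta\wedge\gamma|\le\tbinom{j+l}{j}\,|\beta|\,|\gamma|.
\end{equation}

We write $I=[0,1]$ and $S=S^{4n-1}$. Products carry the product metric and orientation, and forms on $S$ are also regarded as forms on $I\times S$. A null-homotopy of $i\circ G$ is a map $F:I\times S\to\RR^k$ with $F_0$ constant and $F_1=i\circ G$, where $F_t=F(t,\cdot)$. An extension of $i\circ G$ to $B^{4n}$ gives a null-homotopy by composition with $(t,x)\mapsto tx$. This map is $1$-Lipschitz, so no dilation increases, and Theorem \ref{thm:main} applies equally to extensions over the ball.

\subsection{The Hopf invariant}\label{subsec:hopf}

Fix a $2n$-form $\nu$ on $S^{2n}$ with integral $1$. The form $G^*\nu$ is closed and $H^{2n}(S;\RR)=0$, so we may fix a smooth form $\alpha$ on $S$ with $d\alpha=G^*\nu$. Whitehead's definition of the Hopf invariant (\cite{Wh}, \cite[\S17]{BT}) is
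\[ \Hopf(G)=\int_S \alpha\wedge d\alpha . \]

Let $U$ be a tubular neighborhood of $i(S^{2n})$, with projection $\pi:U\to S^{2n}$, so that $\pi\circ i=\Id$. Let $\chi$ be a smooth function with compact support in $U$ and equal to $1$ on $i(S^{2n})$. Then $\omega=\chi\,\pi^*\nu$ is a compactly supported smooth form on $\RR^k$, and
\begin{equation}\label{eq:omega}
i^*\omega=\nu,\qquad \omega\wedge\omega=\chi^2\,\pi^*(\nu\wedge\nu)=0 .
\end{equation}
The forms $\alpha$ and $\omega$ depend only on $G$ and $i$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main_proof}

We derive Theorem \ref{thm:main} from a formula for the Hopf invariant. Let
\[ \Delta=\{(s,t):0\le s\le t\le1\}, \]
oriented by $ds\wedge dt$, and define $p,q:\Delta\times S\to I\times S$ by
\[ p(s,t,x)=(s,x),\qquad q(s,t,x)=(t,x). \]

\begin{theorem}\label{thm:formula}
Let $F$ be a smooth null-homotopy of $i\circ G$, and put $\eta=F^*\omega$. Then
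\begin{equation}\label{eq:formula}
\Hopf(G)=\int_{I\times S} d\eta\wedge\alpha-\int_{\Delta\times S}\bigl(p^*d\eta\wedge q^*\eta+p^*\eta\wedge q^*d\eta\bigr).
\end{equation}
\end{theorem}

The idea is to run two copies of the null-homotopy. Along the diagonal of $\Delta$ they run together, and we see nothing because $\omega\wedge\omega=0$. Along the other two sides they run one after the other, and we see the Hopf invariant.

\begin{proof}
The oriented boundary of $\Delta$ is $\{s=t\}-\{s=0\}-\{t=1\}$, where each side is parametrized by $I$ in the increasing direction. Stokes' theorem for $p^*\eta\wedge q^*\eta$ therefore reads
\begin{equation}\label{eq:triangle}
\int_{\Delta\times S} d(p^*\eta\wedge q^*\eta)
=\int_{I\times S}\bigl(\eta\wedge\eta-F_0^*\omega\wedge\eta-\eta\wedge F_1^*\omega\bigr).
\end{equation}
By \eqref{eq:omega} we have $\eta\wedge\eta=0$ and $F_1^*\omega=d\alpha$. Also $F_0^*\omega=0$, since $F_0$ is constant. As $\eta$ has even degree, \eqref{eq:triangle} becomes
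\[ \int_{\Delta\times S}\bigl(p^*d\eta\wedge q^*\eta+p^*\eta\wedge q^*d\eta\bigr)=-\int_{I\times S}\eta\wedge d\alpha. \]
The form $\eta\wedge\alpha$ restricts to $0$ on $\{0\}\times S$ and to $\alpha\wedge d\alpha$ on $\{1\}\times S$, so Stokes' theorem on $I\times S$ gives
\[ \Hopf(G)=\int_{I\times S}d\eta\wedge\alpha+\int_{I\times S}\eta\wedge d\alpha. \]
Adding the last two equations gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $d\eta=F^*d\omega$, \eqref{eq:pointwise} gives
\[ |\eta|\le\|\omega\|_{L^\infty}\dil_{2n}(F),\qquad |d\eta|\le\|d\omega\|_{L^\infty}\dil_{2n+1}(F). \]
The projections $p$ and $q$ are $1$-Lipschitz. Hence, up to constants depending only on $n$, $\alpha$ and $\omega$, the first integrand in \eqref{eq:formula} is bounded by $\dil_{2n+1}(F)$ and the second by $\dil_{2n}(F)\dil_{2n+1}(F)$. Integrating these bounds proves the theorem.
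\end{proof}

The proof of the main theorem is now complete. The rest of this section draws two further consequences from the same computation.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
First let $F$ be smooth, and apply \eqref{eq:pointwise} to \eqref{eq:formula} without taking suprema. If we exchange the names of $s$ and $t$ in the bound for $p^*d\eta\wedge q^*\eta$, the two integrals over the triangle combine into one over the square. We get
\begin{equation}\label{eq:integral}
|\Hopf(G)|\le A''\int_S\int_0^1\!\!\int_0^1\bigl(1+J_{2n}F(s,x)\bigr)\,J_{2n+1}F(t,x)\,ds\,dt\,dx,
\end{equation}
where $A''$ depends only on $G$ and $i$.

Now let $F$ be Lipschitz, and let $L_t=(1-t)F_0+tF_1$, which is a smooth null-homotopy. The Lipschitz map $F-L$ vanishes on the boundary of $I\times S$. By cutting off and mollifying, we can write it as a limit in $W^{1,4n+2}$ of smooth maps $u_l$ that vanish near the boundary. Each $L+u_l$ is a smooth null-homotopy of $i\circ G$, so it satisfies \eqref{eq:integral}. The $j\times j$ minors of the derivative are polynomials of degree $j$, so $J_j(L+u_l)\to J_jF$ in $L^2$ for $j=2n$ and $j=2n+1$. Thus $F$ satisfies \eqref{eq:integral} too. H\"older's inequality on $I\times I\times S$ finishes the proof.
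\end{proof}

Kumanduri deduces Theorem \ref{thm:main} from an inequality for homotopies whose two ends may both be nonconstant \cite[Theorem 3.1]{Ku}. We did not need that inequality, but it also follows from \eqref{eq:triangle}. Let $\omega$ now be any smooth $2n$-form on $\RR^k$. If a smooth map $f:S\to\RR^k$ has rank at most $2n$, then $f^*\omega$ is closed, so $f^*\omega=d\beta$ for some $\beta$. The generalized Hopf invariant of \cite{HST} is $H_\omega(f)=\int_S\beta\wedge d\beta$. By Stokes' theorem it does not depend on the choice of $\beta$.

\begin{prop}\label{prop:two_ends}
Suppose that $\|\omega\|_{L^\infty},\|d\omega\|_{L^\infty}\le c$, and that $F:I\times S\to\RR^k$ is smooth, with $F_0$ and $F_1$ of rank at most $2n$. Then, with $c'=c'(n,c)$,
\[ |H_\omega(F_1)-H_\omega(F_0)|\le c'\Bigl(\dil_{2n}(F)\dil_{2n+1}(F)+\dil_{2n+1}(F)^{\frac{4n}{2n+1}}\Bigr). \]
\end{prop}

\begin{proof}
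Put $\eta=F^*\omega$ and write $F_j^*\omega=d\alpha_j$ for $j=0,1$. The integral of $\eta\wedge(\alpha_0+\alpha_1)$ over the boundary of $I\times S$ is
\[ \int_S(d\alpha_1-d\alpha_0)\wedge(\alpha_0+\alpha_1)=H_\omega(F_1)-H_\omega(F_0), \]
because the cross terms add up to $d(\alpha_1\wedge\alpha_0)$. Equation \eqref{eq:triangle} holds for any $F$ and $\omega$. Together with Stokes' theorem it shows that this difference equals
\[ \int_{I\times S}d\eta\wedge(\alpha_0+\alpha_1)-\int_{\Delta\times S}d(p^*\eta\wedge q^*\eta)+\int_{I\times S}F^*(\omega\wedge\omega). \]
Here, and only here, we need a bound on primitives, because $c'$ may not depend on $F_0$ and $F_1$. By the Hodge theorem, a smooth exact form on $S$ has a smooth primitive whose $L^2$ norm is at most $C(n)$ times its own. Choose $\alpha_0$ and $\alpha_1$ in this way. Up to constants depending on $n$ and $c$, the first two integrals are then bounded by $\dil_{2n}(F)\dil_{2n+1}(F)$, and the third by $\dil_{4n}(F)$. Finally $\dil_{4n}(F)\le\dil_{2n+1}(F)^{4n/(2n+1)}$, since the geometric mean of the $j$ largest singular values does not increase with $j$.
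\end{proof}

\section{Proof of Theorem \ref{thm:construction}}\label{sec:construction}

Recall the statement.

\begin{restated}
If $m>n\ge1$, then every smooth map $G:S^m\to S^n$ has smooth extensions $F:B^{m+1}\to B^{n+1}$ with $\dil_{n+1}(F)$ arbitrarily small.
\end{restated}

We first extend $G$ by a cone that has rank at most $n$ outside one box. We then use a diffeomorphism of the ball to replace this box by one of width about $N^{-1}$ and length about $N^m$. The resulting map stretches at most $n$ directions by about $N$ and shrinks one more by about $N^{-m}$. This count is the one Guth makes for suspensions in \cite[Proposition 1]{Gu1}. He also uses the fact that such a box fits in a ball of unit size, and we include a proof.

In this section, constants implied by $\lesssim$ are independent of $N$. An embedding of a cube means the restriction of a smooth embedding of a neighborhood of the cube.

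\begin{lemma}\label{lem:tube}
For each integer $N\ge1$ there is an embedding $Q_N$ of $I\times I^m$ in the interior of $B^{m+1}$ such that the components $t,x_1,\dots,x_m$ of $Q_N^{-1}$ satisfy $|dt|\lesssim N^{-m}$ and $|dx_j|\lesssim N$.
\end{lemma}

\begin{proof}
The torus $T^m=\RR^m/\ZZ^m$ embeds in $\RR^{m+1}$ as an iterated hypersurface of revolution. Thickening it and rescaling, we fix an embedding of $(-1,2)\times T^m$ in the interior of $B^{m+1}$. It is bi-Lipschitz on $[0,\frac32]\times T^m$, so it suffices to embed the cube in this set. Send $(t,x)$ to $(y_0,\dots,y_m)$, where
\[ y_{j-1}=N^{j-1}t+\frac{x_j}{2N}\quad(1\le j\le m),\qquad y_m=N^mt, \]
with $y_0$ real and $y_1,\dots,y_m$ taken modulo $1$. This is a local diffeomorphism, and
\[ dt=N^{-m}dy_m,\qquad dx_j=2N\bigl(dy_{j-1}-N^{j-1-m}dy_m\bigr), \]
which gives the bounds.

To check injectivity, let $(\tau,\xi)$ be the difference of two points of the cube with the same image. Then $N^m\tau\in\ZZ$. Suppose that $N^j\tau\in\ZZ$ for some $1\le j\le m$. Multiplying $N^{j-1}\tau+\xi_j/(2N)\in\ZZ$ by $N$ shows that $\xi_j/2\in\ZZ$. Since $|\xi_j|\le1$, we get $\xi_j=0$ and hence $N^{j-1}\tau\in\ZZ$. By descending induction $\xi=0$, and the real coordinate $y_0$ then gives $\tau=0$.
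\end{proof}

We also use the disc theorem (\cite{Pa}, \cite[Chapter 8, Theorem 3.1]{Hi}): \emph{if $P$ and $Q$ are equally oriented smooth embeddings of a closed $(m+1)$-ball in the interior of $B^{m+1}$, then $P=\Phi\circ Q$ for some diffeomorphism $\Phi$ of $B^{m+1}$ that is the identity near the boundary.} The same holds for two embeddings of a cube. Indeed, both extend to a slightly larger convex body with smooth boundary, and such a body is diffeomorphic to a ball.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Fix an embedding $\phi:I^m\to S^m$. Precomposing $G$ with a smooth degree one map that collapses the complement of a small ball in $\phi(I^m)$, we obtain a map $g$ that is homotopic to $G$ and constant outside $\phi(I^m)$. Choose a smooth homotopy $G_r:S^m\to S^n$, $r\in I$, with $G_r=g$ for $r\le\frac23$ and $G_1=G$. Choose a smooth function $\lambda:I\to I$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Define a smooth extension $E:B^{m+1}\to B^{n+1}$ of $G$ and an embedding $P$ of $I\times I^m$ by
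\[ E(r\theta)=\lambda(r)\,G_r(\theta)\quad(\theta\in S^m),\qquad P(t,x)=\tfrac{1+t}{3}\,\phi(x). \]

Outside the image of $P$, the map $E$ has rank at most $n$. Indeed, there it takes values in a line segment for $r\le\frac23$ and in $S^n$ for $r\ge\frac23$. Also, for each fixed $t$ the map $x\mapsto E(P(t,x))$ is a constant multiple of $g\circ\phi$, so it has rank at most $n$. If $\mu$ is the volume form of $\RR^{n+1}$, it follows that
\[ (E\circ P)^*\mu=dt\wedge\beta, \]
where $\beta$ is an $n$-form in $dx_1,\dots,dx_m$ with bounded coefficients.

Reflecting $Q_N$ if necessary, we may assume that it has the same orientation as $P$. The disc theorem gives $\Phi$ with $\Phi\circ Q_N=P$, and $F=E\circ\Phi$ is a smooth extension of $G$. Outside the image of $Q_N$ it has rank at most $n$, so $J_{n+1}F=0$ there. On the image of $Q_N$ we have $F=E\circ P\circ Q_N^{-1}$, and Lemma \ref{lem:tube} gives
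\[ J_{n+1}F=|F^*\mu|=\bigl|(Q_N^{-1})^*(dt\wedge\beta)\bigr|\lesssim N^{-m}N^n. \]
Thus $\dil_{n+1}(F)\lesssim N^{n-m}$, which tends to $0$ as $N\to\infty$.
\end{proof}

In the setting of Theorem \ref{thm:main}, compose these extensions of $G$ with a fixed smooth map $B^{2n+1}\to\RR^k$ extending $i$. This gives null-homotopies of $i\circ G$ with arbitrarily small $(2n+1)$-dilation, as in \cite[Corollary 1.4]{Ku}.

\end{document}
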